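\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\tinv}{\mathsf t}
\newcommand{\bL}{\mathbf L}
\newcommand{\mideal}{\mathfrak m}
\newcommand{\aideal}{\mathfrak a}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Trd}{\operatorname{Trd}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

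\title[Shortest polynomials cannot be approximated]{The length of a shortest polynomial in an ideal cannot be approximated}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03D35; secondary 11R52, 11U05, 13F20, 13P10}
\keywords{sparse polynomial, ideal membership, Hilbert's tenth problem, inapproximability, division algebra}

\begin{document}

\begin{abstract}
Let $\tinv(I)$ be the least number of terms of a nonzero element of a polynomial ideal $I$ over $\QQ$. From integers $3\le a<b$ and an integer polynomial $P$ we compute a zero-dimensional primary ideal with $\tinv=a$ if $P$ has an integral zero, $\tinv\ge\min(b,a!)$ if it has none, and $\tinv=b$ if it has no rational zero. By the MRDP theorem, no algorithm separates $\tinv=a$ from $\tinv=a!$. By the recently announced undecidability of Hilbert's tenth problem over $\QQ$, none separates $\tinv=a$ from $\tinv=b$, however large $b$ is. We also show that for ideals of this kind the number of variables must grow with $b$.
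\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{length} of a polynomial is its number of nonzero terms. For an ideal $I$ in a polynomial or Laurent polynomial ring over a field, put
\[
 \tinv(I):=\min\{\,\text{length of }f : 0\ne f\in I\,\},\qquad \tinv(0):=\infty .
\]
Equivalently, $\tinv(I)$ is the least number of distinct monomials whose residues modulo $I$ are linearly dependent. In algorithmic questions the field is $\QQ$ and ideals are given by generators.

One can decide whether $\tinv(I)=1$ and whether $\tinv(I)=2$ \cite{JKK}. Boege, Hofer and Kahle proved that no algorithm tells $\tinv(I)=3$ from $\tinv(I)=4$ \cite[Theorem~4.5]{BHK}. This leaves room for estimating $\tinv$. An algorithm might, say, always either certify that $I$ contains no trinomial or find an element with fewer than a million terms. For positive integers $a<b$, let $\Gap(a,b)$ be the problem of determining $\tinv(I)$ under the promise that $\tinv(I)\in\{a,b\}$.

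Our main result is Theorem~\ref{thm:main}. Given $3\le a<b$ and an integer polynomial $P$, it produces an ideal $I_P$, primary to the point $(1,\dots,1)$, with $\tinv(I_P)\le b$ and
\[
 \tinv(I_P)\
 \begin{cases}
  =a, & \text{if $P$ has an integral zero},\\
  \ge\min(b,a!), & \text{if $P$ has no integral zero},\\
  =b, & \text{if $P$ has no rational zero}.
 \end{cases}
\]
The existence of integral zeros is undecidable by the MRDP theorem \cite{Mat}, so $\Gap(a,b)$ is undecidable for $3\le a<b\le a!$. According to \cite{OpenAI}, there is also no algorithm that decides whether an integer polynomial has a rational zero. With this input we obtain the whole range:
\[
 \Gap(a,b)\text{ is decidable}\iff a\le2 .
\]
In particular, no algorithm computes an upper bound for $\tinv(I)$ that is itself bounded by a function of $\tinv(I)$. The preprint \cite{OpenAI} is not yet refereed. It is not used for Theorem~\ref{thm:main} or for the range $b\le a!$. Since $\tinv$ is unchanged by field extension, the same ideals serve over every field of characteristic zero.

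The problem $\Gap(3,4)$ is undecidable in one fixed polynomial ring \cite[Corollary~5.1]{BHK}, and one might hope that a single ring accommodates all gaps. For ideals primary to a point this is false. Theorem~\ref{thm:fixed} decides $\Gap(a,b)$ for ideals primary to $(1,\dots,1)$ in $m$ variables whenever $b>a^{ma^2}$. We do not determine the true growth of the number of variables. Our rings and generator degrees are much larger than those of \cite{BHK}.

\subsection*{Historical context and related work}

\subsubsection*{Undecidable gaps}
The closest predecessors are \cite{BHK} and Hofer's sequel \cite{Hofer}, which shows that $\tinv(I)\le k$ is undecidable for every $k\ge3$. Hofer obtains the undecidability of $\Gap(4,5)$ and $\Gap(5,6)$ from the MRDP theorem, and of every $\Gap(k,k+1)$ with $k\ge3$ from Hilbert's tenth problem over $\QQ$. She also proves that $\tinv$ is multiplicative on products of ideals in disjoint variables. Such products give pairs like $(3j,4j)$ and $(3^j,4^j)$, but all pairs arising in this way satisfy $b\le a^{\log_34}$. From these two papers we take the plan of storing integer points in exponents, starting from a base ideal, and guarding the hyperplane at infinity. Earlier, Dong had proved that linear equations over $\ZZ[X^{\pm1}]$ with monomial constraints are undecidable \cite{Dong}.

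\subsubsection*{Lower bounds for the length}
Wronskians bound the order of vanishing of a short sum of products of powers \cite{BM,CGKPS}. Hofer uses this to truncate her base ideal, and so do we. Draisma, Kahle and Wiersig proved that a nonzero polynomial vanishing on the matrices of rank less than $a$ has at least $a!$ terms \cite{DKW}. Lemma~\ref{lem:factorial} is a weighted version of their theorem in characteristic zero, and it follows their induction by rows.

\subsubsection*{Apolarity}
We define the base ideal by its inverse system in the sense of Macaulay. Lemma~\ref{lem:finite} is a form of the known principle that a functional on forms of high degree with a large annihilator is supported on a finite scheme; see for instance \cite{BB}.

\subsection*{Outline of the reduction}
In \cite{BHK} the short elements of the base ideal are listed completely. For length up to $b$ we instead extract rational points from an arbitrary short element.

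In Section~\ref{sec:base} the exponents are tuples of linear functionals on a space of polynomials. Evaluation at an integer point $y$ gives an element $\tau_y$ of length $a$. The base ideal consists of the Laurent polynomials which, as difference operators, kill all polynomial solutions of bounded degree of the equations $\tau_y\Phi=0$. We construct a large supply of such solutions.

Section~\ref{sec:constraints} imposes the equations of a variety $X$ by passing to a sublattice of exponents. If $X$ has no points of small degree at infinity, our solutions reduce any short element to a relation supported on a finite subscheme of $X$. Differentiation removes the nilpotents, and monodromy removes the irrational points. If none of the remaining rational points is integral, a $p$-adic argument makes the relation weighted homogeneous, which forces $a!$ terms.

Section~\ref{sec:encoding} clears infinity of points of small degree with the reduced norm of a division algebra, and proves the main theorem. Section~\ref{sec:universal} describes the sequences of values of $\tinv$ on computable families. Section~\ref{sec:effective} treats a fixed number of variables.

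\subsection*{AI in this research}
The results and the text were produced by a large language model. The proofs have not been formalized.

\section{The base ideal}\label{sec:base}

Until the end of the proof of Theorem~\ref{thm:main} we fix $3\le a<b$ and put
\[
 q=a-1,\qquad K=qb^3+b,\qquad d=K+b,\qquad \rho=qb^2d,\qquad e=d+qb^2(d+1)^{2q}.
\]
The base ideal depends on two more integers $N\ge1$ and $\delta\ge\rho$. Put $D=K(\delta+b)$.

Let $R=\QQ[Y_0,\dots,Y_N]$, with graded pieces $R_j$. Setting $Y_0=1$ identifies $R_D$ with the polynomials of degree at most $D$ in $Y_1,\dots,Y_N$, and forms are evaluated at points $y\in\CC^N$ in this way. Let $V$ be the dual space of $R_D$, and $V_\ZZ$ the lattice of functionals that are integral on monomials. A subscript $\CC$ denotes extension of scalars.

We work in the group ring $\QQ[V_\ZZ^q]$. It is a Laurent polynomial ring with monomials $x^{\bL}$, where $\bL=(L_1,\dots,L_q)$. For $y\in\CC^N$ let $\ev_y\in V_\CC$ be evaluation at $y$, and let $\ev_y^{(\nu)}$ be the tuple with $\ev_y$ in position $\nu$ and zeros elsewhere. For $y\in\ZZ^N$ the element
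\[
 \tau_y:=q-\sum_{\nu=1}^q x^{\ev_y^{(\nu)}}
\]
has exactly $a$ terms.

\begin{definition}
A function $\Phi\colon V_\CC^q\to\CC$ is \emph{harmonic} if
\begin{equation}\label{eq:harmonic}
 q\,\Phi(\bL)=\sum_{\nu=1}^q\Phi\bigl(\bL+\ev_y^{(\nu)}\bigr)\qquad\text{for all }\bL\in V_\CC^q,\ y\in\CC^N .
\end{equation}
Let $\mathcal H$ be the space of harmonic polynomials of degree at most $e$. For $f=\sum_ic_ix^{\bL_i}$ write $\langle f,\Phi\rangle=\sum_ic_i\Phi(\bL_i)$. The \emph{base ideal} is
\[
 J_0:=\{\,f\in\QQ[V_\ZZ^q] : \langle f,\Phi\rangle=0\text{ for all }\Phi\in\mathcal H\,\}.
\]
\end{definition}

\begin{lemma}\label{lem:base}
The set $J_0$ is an ideal and contains $\tau_y$ for all $y\in\ZZ^N$. If $\mideal$ is the ideal generated by all $x^{\bL}-1$, then $\mideal^{e+1}\subseteq J_0\subseteq\mideal$. A basis of $\mathcal H$ with rational coefficients is computable.
\end{lemma}

\begin{proof}
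The space $\mathcal H$ is invariant under translations, so $J_0$ is an ideal. It contains $\tau_y$ by \eqref{eq:harmonic}. Differences of order $e+1$ kill $\mathcal H$, and $1\in\mathcal H$; this gives the two inclusions. Comparing coefficients in $\bL$ and $y$ turns \eqref{eq:harmonic} into finitely many rational linear equations for the coefficients of $\Phi$.
\end{proof}

The next lemma is the usual Wronskian estimate; compare \cite{CGKPS} and \cite[Lemma~4.5]{Hofer}. We need it for complex exponents.

\begin{lemma}\label{lem:wronski}
Let $\ell_1,\dots,\ell_n$, with $n\ge1$, be affine-linear functions on a complex affine space that equal $1$ at a point $o$. Let $G$ be a linear combination of at most $r$ germs $\prod_j\ell_j^{\alpha_j}$ with $\alpha\in\CC^n$. If $G$ vanishes at $o$ to order at least $nr^2$, then $G=0$.
\end{lemma}

\begin{proof}
Otherwise restrict to a line through $o$ on which $G\ne0$. After decreasing $r$, we have $G=\sum_{i=1}^rc_iG_i$ with $c_1\ne0$ and linearly independent products $G_i$. The $h$th derivative of $G_i$ is $G_i(\ell_1\cdots\ell_n)^{-h}$ times a polynomial of degree at most $hn$. So the Wronskian of the $G_i$ is a unit at $o$ times a nonzero polynomial of degree at most $n\binom r2$. Replacing $G_1$ by $G$ shows that its order is at least $\operatorname{ord}G-(r-1)$. Hence $\operatorname{ord}G\le n\binom r2+r-1<nr^2$.
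\end{proof}

We now construct harmonic functions. Let
\[
 H=\Bigl\{s\in\CC^q:\sum_\nu s_\nu=q\Bigr\},\qquad H_0=\Bigl\{u\in\CC^q:\sum_\nu u_\nu=0\Bigr\},
\]
and let $H^\circ\subset H$ be the open set on which $|s_\nu-1|<1$ for all $\nu$. A \emph{direction} is a $q$-tuple $\sigma$ of polynomials in $\CC[Y_1,\dots,Y_N]$ with sum zero. For $s\in H^\circ$ and a direction of degree at most $\delta+b$ define
\[
 E_{\bL}(s,\sigma):=\exp\Bigl(\sum_\nu L_\nu\bigl(\log(s_\nu+t\sigma_\nu)\bigr)\Bigr)\in\CC[t]/(t^{K+1}).
\]
Here the principal logarithm is expanded in $t$ up to order $K$. Its coefficients have degree at most $D$, and $L_\nu$ is applied to each of them. The coefficient $E_{\bL,m}$ of $t^m$ in $E_{\bL}$ is homogeneous of degree $m$ in $\sigma$, and
\begin{equation}\label{eq:shift}
 E_{\bL+\ev_y^{(\nu)}}(s,\sigma)=\bigl(s_\nu+t\sigma_\nu(y)\bigr)E_{\bL}(s,\sigma).
\end{equation}
Thus the $E_{\bL,m}$ are harmonic. They say little about functionals that vanish on all polynomials of low degree. The following proposition supplements them with linear factors that can detect such functionals. Write $B_j$ for the space of complex binary forms of degree $j$.

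\begin{proposition}\label{prop:filter}
Let $f=\sum_{i=1}^rc_ix^{\bL_i}\in J_0$ with $r\le b$. Let $s\in H^\circ$, $u\in H_0$ and $w=(w_0,w_1)\in (R_1)_\CC^2$, and put $M_i=\sum_\nu u_\nu L_{i\nu}/s_\nu$. Let $0\le j<b$. Suppose that distinct numbers $\zeta_1,\dots,\zeta_j$, forms $g_1,\dots,g_j\in(R_{D-d})_\CC$ and numbers $\kappa_{li}$ satisfy
\begin{equation}\label{eq:point}
 M_i\bigl(g_l\,h(w)\bigr)=\kappa_{li}\,h(1,\zeta_l)\qquad\text{for all }h\in B_d\text{ and all }i,l.
\end{equation}
Put $\Pi=\prod_l(w_1-\zeta_lw_0)$. Then for all $\beta_1,\dots,\beta_j\in\CC$ and all directions $\sigma$ of degree at most $\delta$,
\[
 \sum_{i=1}^rc_i\Bigl(\prod_{l=1}^j(\kappa_{li}-\beta_l)\Bigr)E_{\bL_i}(s,\Pi\sigma)=0 .
\]
\end{proposition}

\begin{proof}
Fix $0\le m\le K$. We let $s$ vary in $H^\circ$ and keep the other data fixed. Condition \eqref{eq:point} is used only at the end.

Let $z_1,\dots,z_j$ be pairs of indeterminates $z_l=(z_{l0},z_{l1})$, and let $[\cdot,\cdot]$ be the determinant of two pairs. Put
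\[
 \Pi_z=\prod_l[z_l,w],\qquad
 \Delta=\prod_{l<l'}[z_l,z_{l'}]\prod_lz_{l0}^{\,d-m-j+1},\qquad
 F_{\bL}=\Delta\cdot E_{\bL,m}(s,\Pi_z\sigma).
\]
Then $F_{\bL}$ is homogeneous of degree $d$ in each $z_l$, so it lies in $B_d^{\otimes j}$. Define linear forms on $B_d$ and a function on $V_\CC^q$ by
\[
 \mu_l^{\bL}(h)=\sum_\nu\frac{u_\nu}{s_\nu}L_\nu\bigl(g_l\,h(w)\bigr)-\beta_l\,h(1,\zeta_l),\qquad
 \Phi_s(\bL)=(\mu_1^{\bL}\otimes\dots\otimes\mu_j^{\bL})(F_{\bL}).
\]

We claim that $\Phi_s$ is harmonic. Replace $\bL$ by $\bL+\ev_y^{(\nu)}$. Then $\mu_l^{\bL}$ increases by $(u_\nu/s_\nu)g_l(y)\,\epsilon$, where $\epsilon$ is evaluation at the pair $w(y)$. By \eqref{eq:shift}, $F_{\bL}$ becomes $s_\nu F_{\bL}+\sigma_\nu(y)F'$, where
\[
 F'=\Delta\cdot\Pi_z(y)\cdot E_{\bL,m-1}(s,\Pi_z\sigma)
\]
and $F'=0$ for $m=0$. Expand the tensor product. A summand with $\epsilon$ in two positions kills both $F_{\bL}$ and $F'$, because of the factor $\Delta$. A summand with $\epsilon$ in one position kills $F'$, because of the factor $\Pi_z(y)$. Therefore
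\[
 \Phi_s\bigl(\bL+\ev_y^{(\nu)}\bigr)=s_\nu\Phi_s(\bL)+\sigma_\nu(y)\,C_1+u_\nu C_2
\]
with $C_1,C_2$ independent of $\nu$. Summing over $\nu$ proves the claim.

The function $\Phi_s(\bL)$ is $\prod_\nu s_\nu^{L_\nu(1)}$ times a polynomial in $\bL$ and the $s_\nu^{-1}$, of degree at most $m+j\le d$ in each of these two groups of variables. Hence its Taylor coefficients of order at most $e-d$ at the point $(1,\dots,1)$ of $H$ belong to $\mathcal H$. It follows that $\langle f,\Phi_s\rangle$ vanishes there to order at least $e-d=q\bigl(b(d+1)^q\bigr)^2$. But $\langle f,\Phi_s\rangle$ is a combination of at most $b(d+1)^q$ Laurent monomials in $s_1,\dots,s_q$. By Lemma~\ref{lem:wronski} it vanishes on all of $H^\circ$.

At the given $s$, condition \eqref{eq:point} says that $\mu_l^{\bL_i}$ is $\kappa_{li}-\beta_l$ times evaluation at $(1,\zeta_l)$. Substituting $z_l=(1,\zeta_l)$ turns $\Pi_z$ into $\Pi$ and $\Delta$ into a nonzero number. This gives the coefficient of $t^m$ in the assertion.
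\end{proof}

\section{Imposing polynomial constraints}\label{sec:constraints}

\begin{definition}
A finite set $\mathcal G\subset R$ of forms of positive degree is \emph{guarded} if, over every number field of degree at most $\rho$, the origin is its only zero with $Y_0=0$.
\end{definition}

Fix a guarded set $\mathcal G$, and let $X$ be its affine zero set in the chart $Y_0=1$. Let $\gamma$ be the maximum of $\rho$ and the degrees in $\mathcal G$, and take $\delta=N\gamma$. Let $\Lambda\subseteq V_\ZZ$ be the lattice of functionals vanishing on the degree $D$ part of the ideal $(\mathcal G)$. We study the ideal
\[
 J_X:=J_0\cap\QQ[\Lambda^q]
\]
of the Laurent ring $\QQ[\Lambda^q]$. It contains $\tau_y$ for all $y\in X(\ZZ)$.

A form $g$ of degree $j\le D$ \emph{kills} $M\in V_\CC$ if $M(gR_{D-j})=0$. We call $M$ \emph{thin} if for every pair $w$ of complex linear forms there is a nonzero $h\in B_{bd}$ such that $h(w)$ kills $M$. The first of the next two lemmas supplies \eqref{eq:point} for functionals that are not killed in this way. The second describes the thin ones.

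\begin{lemma}\label{lem:separate}
Let $U\subseteq V_\CC$ be a subspace of dimension at most $b$, and $w$ a pair of linear forms. Let $M\in U$ be killed by no $h(w)$ with $0\ne h\in B_{bd}$. For all but finitely many $\zeta\in\CC$ there are a form $g\in(R_{D-d})_\CC$ and a linear form $\kappa$ on $U$ with $\kappa(M)\ne0$ and
\[
 M'\bigl(g\,h(w)\bigr)=\kappa(M')\,h(1,\zeta)\qquad\text{for all }M'\in U,\ h\in B_d .
\]
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the kernel of the map from $U\otimes B_d$ to the dual of $(R_{D-d})_\CC$ that sends $M'\otimes h$ to $g\mapsto M'(g\,h(w))$. A linear form on $U\otimes B_d$ is induced by some $g$ exactly when it vanishes on $\mathcal N$. View the elements of $\mathcal N$ as vectors of binary forms, and let $\mathcal N(\zeta)\subseteq U$ be the space of their values at $(1,\zeta)$. It suffices to show that $M\notin\mathcal N(\zeta)$, since we can then choose $\kappa$ vanishing on $\mathcal N(\zeta)$ but not on $M$.

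Choose a maximal family $v_1,\dots,v_n\in\mathcal N$ that is linearly independent over the field of rational functions in two variables. Then $n\le b$, and we may assume $n\ge1$ because $M\ne0$. Suppose that $M$ lies in the span of the family over that field. Cramer's rule gives $M\otimes h=\sum_lh_lv_l$ with $0\ne h\in B_{nd}$ and $h_l\in B_{(n-1)d}$. Then $h(w)$ kills $M$, and so does a multiple of degree $bd$, against the hypothesis.

So $M,v_1,\dots,v_n$ are independent over the function field, and their values at $(1,\zeta)$ are independent for all but finitely many $\zeta$. Since $\dim\mathcal N(\zeta)\le n$, we have $M\notin\mathcal N(\zeta)$ for these $\zeta$.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $\mathcal L\subset\Lambda$ be a set of at most $qb$ thin functionals. There is a finite-dimensional quotient algebra $A$ of $\QQ[Y_1,\dots,Y_N]$ with the following properties.
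\begin{enumerate}[label=(\roman*)]
\item It has at most $\rho$ complex points, and they lie on $X$.
\item It is spanned by the polynomials of degree at most $\delta$.
\item Every element of $\mathcal L$ factors through $R_D\to A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\aideal\subset R$ be generated by $\mathcal G$ and the forms of degree $\rho$ that kill all of $\mathcal L$. The elements of $\mathcal L$ vanish on $\aideal_D$. For each $w$, multiplying the binary forms provided by thinness gives a nonzero $h\in B_\rho$ with $h(w)\in\aideal_\CC$. A general $w$ maps any $\rho+1$ given points of $\PP^N(\CC)$ to distinct points of $\PP^1$. Hence $\aideal$ has at most $\rho$ projective zeros. They are algebraic of degree at most $\rho$, since $\aideal$ is defined over $\QQ$. As $\mathcal G$ is guarded, none has $Y_0=0$.

The image $\bar\aideal$ of $\aideal$ in $R/(Y_0)$ therefore contains a regular sequence of $N$ forms of degree $\gamma$, and hence all forms of degree $\delta=N\gamma$. So multiplication by $Y_0$ maps $(R/\aideal)_j$ onto $(R/\aideal)_{j+1}$ for $j\ge\delta$.

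Moreover, $\bar\aideal$ has regularity at most $\delta$. The syzygies among the images of our generators of $\aideal$ are thus generated in degrees at most $\delta+1$. Lifting them to $R$ and dividing the resulting elements of $\aideal$ by $Y_0$ gives generators of $(\aideal:Y_0)/\aideal$ of degree at most $\delta$. This module is annihilated by $\aideal+(Y_0)\supseteq R_\delta$, so it vanishes in degrees at least $2\delta$. Hence multiplication by $Y_0$ is bijective for $j\ge2\delta$.

The algebra $A=R/(\aideal,Y_0-1)$ is the direct limit of these multiplication maps. Since $D\ge2\delta$, the map $(R/\aideal)_D\to A$ is bijective, and $(R/\aideal)_\delta\to A$ is surjective.
\end{proof}

For a finite set $Z\subset\CC^N$ we write $S_\nu(y)$, with $1\le\nu\le q$ and $y\in Z$, for the coordinates of $(\CC^q)^Z\supset H^Z$.

\begin{proposition}\label{prop:shape}
Suppose that $J_X$ contains an element of length $r$ with $1\le r\le b$. Then there are a set $Z_0\subseteq X(\QQ)$ of at most $\rho$ points and a nonzero complex Laurent polynomial $\Theta$ in the $S_\nu(y)$, $y\in Z_0$, of length at most $r$, that vanishes on $H^{Z_0}$. Every exponent $\alpha$ of $\Theta$ satisfies
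\begin{equation}\label{eq:lattice}
 \sum_{y\in Z_0}\alpha_\nu(y)\,\ev_y\in V_\ZZ\qquad(1\le\nu\le q).
\end{equation}
\end{proposition}

\begin{proof}
Let the element be $\sum_{i=1}^rc_ix^{\bL_i}$. Dividing by a monomial, we assume $\bL_1=0$. We shall discard terms in several steps, always keeping the first.

The rational map $(s,u)\mapsto\lambda=(u_\nu/s_\nu)_\nu$ from $H\times H_0$ to $\CC^q$ is dominant. Indeed, if the $\lambda_\nu$ are distinct and nonzero, then $\sum s_\nu=q$ and $\sum\lambda_\nu s_\nu=0$ have a common solution with nonzero entries. So we can choose $s\in H^\circ$, $u\in H_0$ and $w$ such that the $\lambda_\nu$ and the coefficients of $w_0,w_1$ are jointly algebraically independent over $\QQ$. Put $M_i=\sum_\nu\lambda_\nu L_{i\nu}$.

\smallskip
\textbf{Step 1: finite support.}
Let $C$ be the set of $i$ such that $M_i$ is killed by some $h(w)$ with $0\ne h\in B_{bd}$. It contains $1$. The condition $i\in C$ says that a certain matrix has a nonzero kernel, and the entries of this matrix are rational polynomials in $\lambda$ and the coefficients of $w$. By algebraic independence, the condition then holds for all values of $\lambda$ and $w$. Taking unit vectors for $\lambda$ shows that the $L_{i\nu}$ with $i\in C$ are thin. Let $A$ be the algebra that Lemma~\ref{lem:finite} attaches to them, and $Z$ its set of complex points. By the choice of $w$, the form $w_0$ has no zero on $Z$.

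For each $l\notin C$ apply Lemma~\ref{lem:separate} to $M_l$ and the span of $M_1,\dots,M_r$. This gives $\zeta_l$, $g_l$ and $\kappa_l$. We take the $\zeta_l$ distinct and different from the values of $w_1/w_0$ on $Z$, so that $\Pi$ is a unit in $A_\CC$. Apply Proposition~\ref{prop:filter} with $\kappa_{li}=\kappa_l(M_i)$ and $\beta_l=\kappa_l(M_l)\ne0$. The product $\prod_l(\kappa_{li}-\beta_l)$ is zero for $i\notin C$ and nonzero for $i=1$.

On the affine space $\{S\in A_\CC^q:\sum_\nu S_\nu=q\}$, consider near $S=s$ the analytic functions
\[
 G_i(S)=\exp\Bigl(\sum_\nu L_{i\nu}\bigl(\log(S_\nu/s_\nu)\bigr)\Bigr)\qquad(i\in C).
\]
Up to the nonzero factor $\prod_\nu s_\nu^{L_{i\nu}(1)}$, the series $E_{\bL_i}(s,\Pi\sigma)$ is $G_i(s+t\Pi\sigma)$ modulo $t^{K+1}$. By Lemma~\ref{lem:finite}(ii), $\Pi\sigma$ runs through all tangent vectors. We obtain a combination $\sum_{i\in C}c_i'G_i$ with $c_1'\ne0$ that vanishes at $s$ to order greater than $K$.

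\smallskip
\textbf{Step 2: nilpotents.}
Suppose that $A'=A\otimes\overline\QQ$ is not reduced. Choose a point $y$ and a nonzero nilpotent $\varepsilon\in A'$ with $g\varepsilon=g(y)\varepsilon$ for all $g\in A'$. Let $\partial$ be differentiation along the tangent vector $\varepsilon u$. Then
\[
 \partial G_i=m_iG_i,\qquad m_i(S)=\sum_\nu\frac{u_\nu L_{i\nu}(\varepsilon)}{S_\nu(y)},\qquad\partial m_i=0 .
\]
Let $T$ be the set of $i$ for which some $L_{i\nu}(\varepsilon)$ is nonzero. These numbers are algebraic, so $m_i(s)=\sum_\nu\lambda_\nu L_{i\nu}(\varepsilon)\ne0$ for $i\in T$. The operator $\prod_{l\in T}(\partial-m_l)$ kills the $G_i$ with $i\in T$ and multiplies all others by the same unit $\prod_{l\in T}(-m_l)$. Discarding the terms in $T$ therefore lowers the order of vanishing by at most $|T|$.

The remaining functionals factor through $A'/(\varepsilon)$, and we repeat the argument with this algebra. In the end we reach the reduced algebra $\overline\QQ{}^Z$, having discarded fewer than $b$ terms. The surviving terms satisfy
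\[
 L_{i\nu}=\sum_{y\in Z}\alpha_{i\nu}(y)\,\ev_y,\qquad
 G_i=\prod_{y\in Z}G_{i,y},\qquad
 G_{i,y}=\prod_\nu\bigl(S_\nu(y)/s_\nu\bigr)^{\alpha_{i\nu}(y)},
\]
with uniquely determined algebraic numbers $\alpha_{i\nu}(y)$. Their sum $\sum c_i'G_i$ is a germ on $H^Z$ of order greater than $K-b=qb^3$.

\smallskip
\textbf{Step 3: an exact relation.}
For $Z'\subseteq Z$ let $\Rel(Z')$ be the space of linear relations among the germs $\prod_{y\in Z'}G_{i,y}$, indexed by the surviving $i$. This space has dimension at most $b$, and it can only shrink when $Z'$ grows. Adding points one at a time, we find $Z'$ with $|Z'|\le b$ and $\Rel(Z'\cup\{y\})=\Rel(Z')$ for all $y\in Z\setminus Z'$. This equality says that $\Rel(Z')$ is stable under coordinatewise multiplication by every value of the vector $(G_{i,y})_i$. Applying it to all such $y$ in turn gives $\Rel(Z')=\Rel(Z)$.

Now set $S(y)=s$ for $y\notin Z'$. At most $qb$ affine-linear functions remain, so Lemma~\ref{lem:wronski} shows that $(c_i')\in\Rel(Z')$. Hence $\sum c_i'G_i=0$ on $H^Z$.

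\smallskip
\textbf{Step 4: irrational points.}
Since $q\ge2$, the equations $S_\nu(y)=0$ define distinct hyperplanes of $H^Z$. Analytic continuation around one of them multiplies $G_i$ by $\exp(2\pi\sqrt{-1}\,\alpha_{i\nu}(y))$. Joint eigenspaces for distinct eigenvalues are independent. So the terms with all $\alpha_{i\nu}(y)\in\ZZ$ sum to zero by themselves, and we keep only those. As $L_{i\nu}$ is rational, the function $\alpha_{i\nu}$ on $Z$ is Galois equivariant. For our terms it is thus constant on Galois orbits.

For an orbit $O\subseteq Z$, our terms therefore involve the coordinates of $H^O$ only through the $q$ products $\prod_{y\in O}S_\nu(y)$. If $|O|\ge2$, these products are algebraically independent on $H^O$. To see this, note that in logarithmic coordinates the tangent space of $H$ at $S$ is $\{v:\sum S_\nu v_\nu=0\}$, and that the tangent spaces at two distinct points span $\CC^q$.

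Let $Z_0=Z\cap\QQ^N$. Take the constant term of the relation with respect to the products belonging to all orbits of size at least two. It consists of the terms whose $\alpha_i$ is supported on $Z_0$, and it is the required $\Theta$. It is nonzero because the $\alpha_i$ are distinct and the first term is present. Condition \eqref{eq:lattice} holds because $L_{i\nu}\in V_\ZZ$.
\end{proof}

Two lemmas bound the length of $\Theta$ from below.

\begin{lemma}\label{lem:sum}
If $I$ and $I'$ are ideals in disjoint sets of variables, then $\tinv(I+I')=\min(\tinv(I),\tinv(I'))$.
\end{lemma}

\begin{proof}
The inequality $\le$ is clear. The quotient by $I+I'$ is the tensor product of the two quotients. A set of fewer than $\min(\tinv(I),\tinv(I'))$ monomials is contained in the product of two sets of monomials that are independent in the respective quotients. So it is independent.
\end{proof}

\begin{lemma}\label{lem:factorial}
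Let $T=(T_{\nu y})$ be a matrix of indeterminates with $n$ rows, and give $T_{\nu y}$ a positive integer weight $\omega_y$ depending only on its column. Let $0\ne\Psi\in\CC[T]$ be weighted homogeneous in each row separately. If $\Psi$ vanishes on all matrices whose column sums are zero, then it has at least $n!$ terms.
\end{lemma}

\begin{proof}
This is clear for $n=1$. For $n\ge2$ expand along the last row as $\Psi=\sum_{\beta\in\mathcal B}T_n^\beta\,\Psi_\beta(T')$, where $T'$ consists of the other rows and all $\Psi_\beta$ are nonzero. Let $\sigma_y$ be the column sums of $T'$. The hypothesis says that
\begin{equation}\label{eq:rows}
 \sum_{\beta\in\mathcal B}(-\sigma)^\beta\,\Psi_\beta(T')=0 .
\end{equation}
Use the $\sigma_y$ as coordinates in place of row $n-1$. Give $\sigma_y$ degree $\omega_y$ and the other coordinates degree zero. All $\sigma^\beta$ have the same degree, and the part of \eqref{eq:rows} in this degree is $\sum_\beta(-\sigma)^\beta\,\Psi_\beta|_{\sigma=0}=0$. Hence each $\Psi_\beta$ vanishes for $\sigma=0$, and by induction it has at least $(n-1)!$ terms.

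It remains to show $|\mathcal B|\ge n$. Replacing $T_{\nu y}$ by $T_{\nu y}\exp(\nu\omega_yt)$ for $\nu<n$ multiplies all $\Psi_\beta$ by the same unit. So \eqref{eq:rows} gives
\[
 \sum_{\beta\in\mathcal B}\Psi_\beta(T')\,F(t)^\beta=0,\qquad F_y(t)=-\sum_{\nu<n}T_{\nu y}\exp(\nu\omega_yt).
\]
Choose numbers $\theta_y$ such that the $\theta\cdot\beta$, $\beta\in\mathcal B$, are distinct. By Vandermonde's determinant there is a $T'$ with $F_y\equiv\exp(\theta_yt)$ modulo $t^{n-1}$ for all $y$. If $|\mathcal B|\le n-1$, the series $F^\beta\equiv\exp((\theta\cdot\beta)t)$ are linearly independent modulo $t^{n-1}$. They are then independent for general $T'$ as well, which forces $\Psi_\beta=0$. This is a contradiction.
\end{proof}

We also use the theorem of Brownawell and Masser \cite{BM} in the following form. Suppose that $r\ge3$ nonzero rational functions on $\PP^1(\CC)$ have sum zero, that no nonempty proper subsum vanishes, and that all their zeros and poles lie in a set of $n\ge2$ points. Then the quotient of any two of them has degree at most $\binom{r-1}2(n-2)$.

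\begin{proposition}\label{prop:length}
We have $\tinv(J_X)\ge a$, and moreover:
\begin{enumerate}[label=(\roman*)]
\item if $X(\ZZ)\ne\varnothing$, then $\tinv(J_X)=a$;
\item if $X(\ZZ)=\varnothing$, then $\tinv(J_X)\ge\min(b,a!)$;
\item if $X(\QQ)=\varnothing$, then $\tinv(J_X)>b$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\tinv(J_X)\le b$, and apply Proposition~\ref{prop:shape} to a shortest element. The set $Z_0$ is nonempty because $\Theta$ cannot be constant. This proves (iii).

A nonzero Laurent multiple of $q-S_1-\dots-S_q$ has a Newton polytope of dimension $q$, and hence at least $q+1=a$ terms. By Lemma~\ref{lem:sum}, $\Theta$ has at least $a$ terms too. Thus $\tinv(J_X)\ge a$, and (i) follows from $\tau_y\in J_X$.

For (ii) assume that no point of $Z_0$ is integral. Replace $\Theta$ by a minimal subsum that vanishes on $H^{Z_0}$, and divide by one of its terms. This preserves \eqref{eq:lattice}. Fix $y\in Z_0$ and restrict to a general line in $H^{Z_0}$ along which only $S(y)$ varies. No proper subsum vanishes on the line. The $S_\nu(y)$ have $q$ distinct zeros on it, and the terms have no zeros or poles apart from these and infinity. The theorem of Brownawell and Masser gives
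\[
 |\alpha_\nu(y)|\le qb^2\qquad\text{for every exponent $\alpha$ of $\Theta$.}
\]

For a prime $p$ let $Z_p$ be the set of $y\in Z_0$ that have a coordinate $y_{i(y)}$ with denominator divisible by $p$. The polynomial
\[
 \varphi=1-\prod_{y\in Z_p}\bigl(1-Y_{i(y)}/y_{i(y)}\bigr)
\]
has degree at most $\rho$ and coefficients in $p\ZZ_{(p)}$. It equals $1$ on $Z_p$ and takes values in $p\ZZ_{(p)}$ on $Z_0\setminus Z_p$. Since $K\rho\le D$, we can apply the integral functional \eqref{eq:lattice} to $\varphi^K$. We find that $p^K$ divides $\sum_{y\in Z_p}\alpha_\nu(y)$. This integer has absolute value at most $\rho qb^2\le2K^3<2^K$, so it is zero. Let $\omega_y\ge1$ be the number of primes with $y\in Z_p$. Summing over $p$ gives
\[
 \sum_{y\in Z_0}\omega_y\,\alpha_\nu(y)=0\qquad(1\le\nu\le q).
\]

Substitute $S_\nu(y)=-q\,T_{\nu y}/T_{ay}$ in $\Theta$ and clear denominators by a monomial. The length does not change. The result is weighted homogeneous in each of the $a$ rows of $T$, and it vanishes when the column sums are zero. By Lemma~\ref{lem:factorial} it has at least $a!$ terms.
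\end{proof}

\begin{remark}
The number $a!$ marks the point where this construction stops distinguishing integral from rational points. Suppose that $X$ has $a$ distinct rational points $y$ whose functionals $\ev_y$ are congruent modulo $V_\ZZ$. In $\QQ[V^q]$ form the determinant with rows $(1,x^{\ev_y^{(1)}},\dots,x^{\ev_y^{(q)}})$. It lies in the ideal generated by these $\tau_y$, so all its monomial multiples pair to zero with $\mathcal H$. Dividing it by one of its terms gives an element of $J_X$ of length $a!$.
\end{remark}

\section{Encoding diophantine equations}\label{sec:encoding}

The guards of \cite{BHK} are quadratic forms, and these acquire zeros over quadratic fields. We need forms that stay anisotropic over all fields of degree at most $\rho$ and still place no restriction on the integer unknowns.

\begin{lemma}\label{lem:guard}
From $\rho$ and $P\in\ZZ[z_1,\dots,z_n]$, $n\ge1$, one can compute a guarded set $\mathcal G$ with the following properties. Its affine zero set $X$ has an integral point if and only if $P$ has an integral zero. If $X$ has a rational point, then $P$ has a rational zero.
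\end{lemma}

\begin{proof}
Find an odd prime $p>\rho$, a prime $\ell\equiv1\pmod p$, and a prime $\ell'\ne\ell$ that is not a $p$th power modulo $\ell$. Put $c=\ell\ell'$. Let $\mathfrak D$ be a cyclic algebra with parameter $\ell'$ built on the degree $p$ subfield of the $\ell$th cyclotomic field. It is a central division algebra of degree $p$ over $\QQ$, split at all places other than $\ell$ and $\ell'$. We use three classical facts, for which see \cite{Reiner}.
\begin{enumerate}[label=(\alph*)]
\item If $F$ is a number field of degree prime to $p$, then $\mathfrak D\otimes F$ is a division algebra. So the reduced norm has no nontrivial zero over $F$.
\item A number field of degree $p$ that is totally ramified at $\ell$ and $\ell'$ embeds in $\mathfrak D$ (Albert--Brauer--Hasse--Noether).
\item All maximal orders of a central simple $\QQ$-algebra of odd degree are conjugate (Eichler).
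\end{enumerate}
From the multiplication table compute an order $\mathcal O\subset\mathfrak D$ and a basis of its dual lattice $\mathcal O^\#$ under the reduced trace. Any maximal order containing $\mathcal O$ lies in $\mathcal O^\#$.

For $z\in\ZZ$ the polynomial $t^p-czt^{p-1}-c$ is Eisenstein at $\ell$ and $\ell'$. By (b) it has a root $\xi\in\mathfrak D$, and then $\Trd\xi=cz$ and $\Nrd\xi=c$. Being integral, $\xi$ lies in a maximal order. By (c) we may conjugate it into $\mathcal O^\#$.

Take as variables $Y_1,\dots,Y_N$ the $z_j$ together with the coordinates of $n$ elements $\xi_j\in\mathfrak D$ in the basis of $\mathcal O^\#$. Let $\mathcal G$ consist of a homogenization of $P$ of positive degree and the forms
\[
 \Nrd\xi_j-cY_0^p,\qquad\Trd\xi_j-cz_j\qquad(1\le j\le n).
\]
Over a field of degree at most $\rho$, a zero with $Y_0=0$ has $\xi_j=0$ by (a), and hence $z_j=0$. So $\mathcal G$ is guarded. Integral and rational points of $X$ project to integral and rational zeros of $P$, and we have just seen that every integral zero lifts to an integral point.
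\end{proof}

\begin{theorem}\label{thm:main}
There is an algorithm that takes integers $3\le a<b$ and a polynomial $P\in\ZZ[z_1,\dots,z_n]$, and returns generators of an ideal $I_P\subset\QQ[x_0,\dots,x_m]$ such that:
\begin{itemize}[itemsep=0.3em]
\item $I_P$ is primary to $(x_0-1,\dots,x_m-1)$, and the degrees of the generators are bounded in terms of $a$ and $b$;
\item $a\le\tinv(I_P)\le b$;
\item if $P$ has an integral zero, then $\tinv(I_P)=a$;
\item if $P$ has no integral zero, then $\tinv(I_P)\ge\min(b,a!)$;
\item if $P$ has no rational zero, then $\tinv(I_P)=b$.
\end{itemize}
\end{theorem}

\begin{proof}
Compute $\mathcal G$ by Lemma~\ref{lem:guard}. This determines $N$, $\delta$, $D$ and $\Lambda$. A basis of $\Lambda^q$ identifies $\QQ[\Lambda^q]$ with $\QQ[x_1^{\pm1},\dots,x_m^{\pm1}]$. Let $I'=J_X\cap\QQ[x_1,\dots,x_m]$. Clearing denominators preserves length, so $\tinv(I')=\tinv(J_X)$.

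By Lemma~\ref{lem:base}, $I'$ lies between $(x_1-1,\dots,x_m-1)$ and the $(e+1)$st power of this ideal. So it is generated by that power together with its elements of degree at most $e$. The latter are found by linear algebra from a basis of $\mathcal H$. Put
\[
 I_P=I'+\bigl((x_0-1)^{b-1}\bigr).
\]
This ideal is primary as claimed, and it is generated in degrees at most $e+1$.

The polynomial $(x_0-1)^{b-1}$ has length $b$. By Vandermonde's determinant, no shorter nonzero polynomial in $x_0$ vanishes to order $b-1$ at $1$. Lemma~\ref{lem:sum} gives $\tinv(I_P)=\min(\tinv(J_X),b)$, and Proposition~\ref{prop:length} finishes the proof.
\end{proof}

To use the last item of the theorem, associate with $P$ the integer polynomial
\begin{equation}\label{eq:tilde}
 \widetilde P(z,v)=z_0^{\deg P}P(z_1/z_0,\dots,z_n/z_0),\qquad z_0=1+v_1^2+v_2^2+v_3^2+v_4^2 .
\end{equation}
If $P$ has a rational zero, then $\widetilde P$ has an integral zero by the four-squares theorem. If $P$ has no rational zero, then neither has $\widetilde P$, because $z_0>0$.

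\begin{corollary}\label{cor:gap}
The MRDP theorem implies:
\begin{enumerate}[label=(\Alph*),itemsep=0.3em]
\item For $3\le a<b\le a!$ the problem $\Gap(a,b)$ is many-one equivalent to the halting problem.
\end{enumerate}
The undecidability of Hilbert's tenth problem over $\QQ$ \cite{OpenAI} implies:
\begin{enumerate}[label=(\Alph*),itemsep=0.3em,start=2]
\item For $1\le a<b$ the problem $\Gap(a,b)$ is decidable if and only if $a\le2$.
\item For no function $g\colon\NN\to\NN$ is there an algorithm that computes from every nonzero ideal $I$ a number $T$ with $\tinv(I)\le T\le g(\tinv(I))$.
\end{enumerate}
The negative statements remain true for ideals primary to the point $(1,\dots,1)$.
\end{corollary}

\begin{proof}
The condition $\tinv(I)\le a$ is computably enumerable, by listing polynomials and testing membership. For $b\le a!$, Theorem~\ref{thm:main} reduces the existence of integral zeros to $\Gap(a,b)$. This proves (A).

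For any $3\le a<b$ we have $\tinv(I_{\widetilde P})=a$ if $P$ has a rational zero, and $\tinv(I_{\widetilde P})=b$ otherwise. The cases $a=1$ and $a=2$ are decidable by saturation and by \cite{JKK}. This proves (B). An algorithm as in (C) would decide $\Gap(3,b)$ for $b>\max(3,g(3))$.
\end{proof}

\section{A universal family}\label{sec:universal}

A function $\phi\colon\NN\to\NN$ is \emph{upper semicomputable} if $\{(n,a):\phi(n)\le a\}$ is computably enumerable. Kolmogorov complexity is the standard example. For values of at least three, this is the only computability property that $\tinv$ has. The proof uses the recent theorem that $\ZZ$ is diophantine in $\QQ$: there is an integer polynomial $F(x,y)$ such that a rational $x$ is an integer exactly when $F(x,\cdot)$ has a rational zero. See the preprint \cite[Theorem~1.1]{Sun} and the earlier proofs cited there.

\begin{corollary}
A function $\phi\colon\NN\to\{3,4,\dots\}$ is upper semicomputable if and only if there is a computable sequence of zero-dimensional primary ideals $I_n$ with $\tinv(I_n)=\phi(n)$.
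\end{corollary}

\begin{proof}
One direction holds because $\tinv(I)\le a$ is computably enumerable. Let $\phi$ be upper semicomputable. Given $n$, search for some $b\ge4$ with $\phi(n)\le b$. For $3\le a<b$, the MRDP theorem, the definition of $\ZZ$ in $\QQ$ and \eqref{eq:tilde} yield a polynomial that has an integral zero if $\phi(n)\le a$ and no rational zero otherwise. Theorem~\ref{thm:main} turns it into an ideal with $\tinv=a$ in the first case and $\tinv=b$ in the second. Let $I_n$ be the sum of these ideals in disjoint variables, and apply Lemma~\ref{lem:sum}.
\end{proof}

\section{An effective case}\label{sec:effective}

The number of variables in Theorem~\ref{thm:main} grows with $b$. The following algorithm shows that an undecidable family of instances of $\Gap(a,b)$, primary to $(1,\dots,1)$, needs at least $\log b/(a^2\log a)$ variables. By rescaling, it applies to any rational point with nonzero coordinates, and so to the ideals of \cite{BHK}. We make no claim for general ideals.

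\begin{theorem}\label{thm:fixed}
There is an algorithm that takes $k\ge3$ and an ideal $I\subset\QQ[x_1,\dots,x_m]$ primary to $(x_1-1,\dots,x_m-1)$, and correctly asserts one of the statements
\[
 \tinv(I)>k,\qquad\tinv(I)\le k^{mk^2}.
\]
\end{theorem}

We use two published results. Analytic germs $G_1,\dots,G_n$ in several variables are linearly dependent if all generalized Wronskians $\det(\partial_hG_j)_{0\le h<n,\,1\le j\le n}$ vanish, where $\partial_h$ is any partial derivative of order at most $h$ \cite{BD}. If an ideal in $m$ variables is generated in degrees at most $d'$, with $d'\ge3$, then it contains the $(d')^m$th power of every element of its radical \cite{Kollar,Jelonek}.

\begin{proof}
In $A=\QQ[x]/I$ the elements $\xi_j=\log x_j$ are nilpotent, and $x^\alpha=\exp(\alpha\cdot\xi)$ for $\alpha\in\ZZ^m$. For each $r\le k$, the conditions
\begin{equation}\label{eq:relax}
 \sum_{i=1}^rc_i\exp(\alpha_i\cdot\xi)=0,\qquad c_i\ne0,\qquad\alpha_i\ne\alpha_j\quad(i\ne j)
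\end{equation}
on $c_i\in\CC$ and $\alpha_i\in\CC^m$ define a quasi-affine variety over $\QQ$. Compute finitely many geometrically irreducible $\QQ$-subvarieties that contain all its rational points. To do so, decompose over $\QQ$ and keep the geometrically irreducible components. Replace every other component by its singular locus, which contains its rational points, and repeat.

Call a listed variety $W$ \emph{admissible} if every difference $\alpha_i-\alpha_j$ that is constant on $W$ lies in $\ZZ^m$. This is decidable. If no listed variety is admissible, then $\tinv(I)>k$. We show that an admissible $W$ forces $\tinv(I)\le k^{mk^2}$.

Read \eqref{eq:relax} in $A\otimes F$, where $F=\QQ(W)$. Group the $\alpha_i\in F^m$ into classes modulo $\ZZ^m$. Different classes have nonconstant differences. For each class choose a representative, and choose among its $c_i$ a basis of their $\QQ$-span. The relation becomes
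\begin{equation}\label{eq:grouped}
 \sum_{j=1}^n\varphi_j\,\gamma_j\exp(\beta_j\cdot\xi)=0,\qquad n\le k .
\end{equation}
Here the $\beta_j$ are the representatives, the $\gamma_j$ are the basis elements, and the $\varphi_j$ are nonzero rational Laurent polynomials in $x$ of length at most $k$.

Differentiate with respect to a transcendence basis of $F$. For indeterminates $U=(U_1,\dots,U_m)$, each generalized Wronskian of the functions $\gamma_j\exp(\beta_j\cdot U)$ has the form $Q(U)\exp(\sum_j\beta_j\cdot U)$, with $Q\in F[U]$ of degree at most $\binom k2$. Differentiating \eqref{eq:grouped} and applying Cramer's rule gives $Q(\xi)\varphi_1=0$. Expand all these $Q$ in a $\QQ$-basis of $F$, and let $\mathfrak w\subseteq\QQ[U]$ be generated by the components. Then $\mathfrak w$ is generated in degrees at most $\binom k2$, and $g(\xi)\varphi_1=0$ in $A$ for all $g\in\mathfrak w$.

Let $u\in\CC^m$ be a zero of $\mathfrak w$. Then the functions $\gamma_j\exp(\beta_j\cdot u)$ are linearly dependent over $\CC$ near a general point of $W$. The $\gamma_j$ of one class are independent over $\CC$, since $W$ is geometrically irreducible. Exponentials of rational functions with pairwise nonconstant differences are independent over $\CC(W)$. So $(\beta-\beta')\cdot u$ is constant for the representatives $\beta,\beta'$ of two different classes. Expanding $\beta-\beta'$ in a $\QQ$-basis of $F$ that contains $1$, we get $v\cdot u=0$ for a nonzero $v\in\ZZ^m$ depending only on the two classes.

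The product of these at most $\binom k2$ linear forms $v\cdot U$ thus lies in the radical of $\mathfrak w$. Its $\eta$th power lies in $\mathfrak w$ for $\eta=\binom k2^m$. Since $x^v-1$ is a multiple of $v\cdot\xi$ in $A$, the nonzero Laurent polynomial $\varphi_1\prod_v(x^v-1)^\eta$ vanishes in $A$. A monomial multiple of it lies in $I$, and its length is at most
\[
 k(\eta+1)^{\binom k2}\le k^{1+mk(k-1)}\le k^{mk^2}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHK} T.~Boege, A.~Hofer and T.~Kahle, \emph{Trinomial containment in polynomial ideals is undecidable}, arXiv:2608.31162 (2026).

\bibitem{BD} A.~Bostan and P.~Dumas, \emph{Wronskians and linear independence}, Amer. Math. Monthly \textbf{117} (2010), 722--727.

\bibitem{BM} W.~D.~Brownawell and D.~W.~Masser, \emph{Vanishing sums in function fields}, Math. Proc. Cambridge Philos. Soc. \textbf{100} (1986), 427--434.

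\bibitem{BB} W.~Buczy\'nska and J.~Buczy\'nski, \emph{Secant varieties to high degree Veronese reembeddings, catalecticant matrices and smoothable Gorenstein schemes}, J. Algebraic Geom. \textbf{23} (2014), 63--90.

\bibitem{CGKPS} A.~Chattopadhyay, B.~Grenet, P.~Koiran, N.~Portier and Y.~Strozecki, \emph{Factoring bivariate lacunary polynomials without heights}, arXiv:1206.4224 (2012).

\bibitem{Dong} R.~Dong, \emph{Linear equations with monomial constraints and decision problems in abelian-by-cyclic groups}, arXiv:2406.08480 (2024).

\bibitem{DKW} J.~Draisma, T.~Kahle and F.~Wiersig, \emph{No short polynomials vanish on bounded rank matrices}, Bull. Lond. Math. Soc. \textbf{55} (2023), 1791--1807.

\bibitem{Hofer} A.~Hofer, \emph{Containment of polynomials with at most $k$ terms in ideals is undecidable for every $k\ge3$}, arXiv:2612.30885 (2026).

\bibitem{Jelonek} Z.~Jelonek, \emph{On the effective Nullstellensatz}, Invent. Math. \textbf{162} (2005), 1--17.

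\bibitem{JKK} A.~Jensen, T.~Kahle and L.~Katth\"an, \emph{Finding binomials in polynomial ideals}, Res. Math. Sci. \textbf{4} (2017), article 16.

\bibitem{Kollar} J.~Koll\'ar, \emph{Sharp effective Nullstellensatz}, J. Amer. Math. Soc. \textbf{1} (1988), 963--975.

\bibitem{Mat} Yu.~V.~Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.

\bibitem{OpenAI} OpenAI, \emph{Hilbert's tenth problem over the rational numbers}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{Reiner} I.~Reiner, \emph{Maximal Orders}, Academic Press, 1975.

\bibitem{Sun} Z.-W.~Sun, \emph{$\ZZ$ is diophantine over $\QQ$ with 26 unknowns}, arXiv:2611.14605 (2026).

\end{thebibliography}

\end{document}
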